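\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{Quantum limits on Riemannian products\\ without minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humbert, Privat and Tr\'elat proved that, under a minimal multiplicity assumption, the quantum limits of a product inherit full support and absolute continuity from the factors, and charge no periodic geodesic. We show that all three statements are false for general Riemannian products. For each of them, we replace minimal multiplicity with an optimal growth condition on a local count of spectral coincidences. We also prove a bound on the mass of small balls that holds on every product and is attained for every rate of growth.
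\end{abstract}

\section{Introduction and main results}
\subsection{Setting}
All factors considered here are smooth closed connected Riemannian manifolds of positive dimension. We write $\triangle\geq0$ for the Laplace--Beltrami operator, $\rho$ for the Riemannian measure, $\Vert\cdot\Vert_\omega$ for the norm of $L^2(\omega)$, and $\T=\R/2\pi\Z$. A \emph{local quantum limit} (local QL) is a weak limit of measures $|u_j|^2\rho$, where the $u_j$ are normalized complex-valued eigenfunctions whose eigenvalues tend to infinity. It is the projection of a \emph{microlocal QL}, which is a probability measure on the co-sphere bundle, invariant under the geodesic flow (see \cite{Zworski}).

Let $M=M_1\times M_2$, so that $\triangle=\triangle_1+\triangle_2$. The ways in which an eigenvalue $\lambda$ of $\triangle$ splits are recorded by the finite subset
$$
Z_\lambda=\big\{z=(z_1,z_2)\in\mathrm{Spec}\sqrt{\triangle_1}\times\mathrm{Spec}\sqrt{\triangle_2}\ \mid\ z_1^2+z_2^2=\lambda\big\}
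$$
of the circle of radius $\sqrt\lambda$. For $R\geq1$, let $N_\lambda(R)$ be the largest number of points of $Z_\lambda$ in a translate of $[0,R]^2$, and let
$$
N(R)=\limsup_{\lambda\to+\infty}N_\lambda(R).
$$
The multiplicities of $\triangle_1$ and $\triangle_2$ do not enter this count.

The \emph{minimal multiplicity} assumption {\bf (MM)} of Humbert, Privat and Tr\'elat \cite{HPT} says that each $Z_\lambda$ is a single point. Under {\bf (MM)}, they prove that if all local QLs of both factors have full support, or are absolutely continuous, then the same is true on $M$ \cite[Theorem 1]{HPT}, and that no QL of $M$ charges a periodic geodesic \cite[Theorem 2]{HPT}. Our aim is to find how much of {\bf (MM)} these statements need.

\subsection{Main results}
Each of the following assumptions is implied by {\bf (MM)}.
\begin{enumerate}[label=$\bf (S)$,leftmargin=1.4cm]
\item\label{S} (Separation) There is $\delta>0$ such that, for $\lambda$ large, distinct points of $Z_\lambda$ are at distance at least $\delta$.
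\end{enumerate}
\begin{enumerate}[label=$\bf (ZD)$,leftmargin=1.4cm,topsep=0cm]
\item\label{ZD} (Zero density) $N(R)=o(R)$ as $R\to+\infty$.
\end{enumerate}
\begin{enumerate}[label=$\bf (BC)$,leftmargin=1.4cm]
\item\label{BC} (Bounded clusters) The function $N$ is bounded.
\end{enumerate}

\begin{theorem}\label{thm1}
\begin{enumerate}[label=(\roman*)]
\item\label{i} Assume \ref{S} and \ref{ZD}. If all local QLs of $M_1$ and $M_2$ have full support, then so do all local QLs of $M$.
\item\label{ii} Assume \ref{BC}. If all local QLs of $M_1$ and $M_2$ are absolutely continuous, then so are all local QLs of $M$.
\item\label{iii} Without any assumption, there is $C>0$ such that
$$
\int_{B(y,\eps)}|u|^2\,d\rho\leq C\eps^2N_\lambda(1/\eps),\qquad \mu(B(y,\eps))\leq C\eps^2N(1/\eps)
$$
for all $y\in M$ and $\eps\in(0,1]$, every normalized eigenfunction $u$ of eigenvalue $\lambda$, and every local QL $\mu$. In particular, under \ref{ZD}, local QLs vanish on every curve of finite length. Under \ref{BC}, they vanish on every set of zero two-dimensional Hausdorff measure.
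\end{enumerate}
\end{theorem}

The next two theorems show that these growth conditions are optimal. In both of them $M_2=\T$. Then \ref{S} holds, $N(R)\leq R+1$, and the only local QL of $M_2$ is the uniform measure.

\begin{theorem}\label{thm2}
Let $\psi:[1,+\infty)\to[1,+\infty)$ be nondecreasing and unbounded, with $\psi(R)/R$ nonincreasing. There are smooth metrics of revolution $g$ and $g'$ on the sphere $S^2$, whose products with $\T$ both satisfy $N(R)\asymp\psi(R)$, with the following properties.
\begin{enumerate}[label=(\roman*),start=4]
\item\label{iv} All local QLs of $(S^2,g)$ are absolutely continuous, but $(S^2,g)\times\T$ has a purely singular local QL.
\item\label{v} There are a local QL $\mu$ of $(S^2,g')\times\T$ and a point $y$ such that $\mu(B(y,\eps))\asymp\eps^2N(1/\eps)$ for $\eps\in(0,1]$. When $\psi(R)=R$, the Dirac measure along a periodic geodesic is a microlocal QL of $(S^2,g')\times\T$.
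\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
There is a locally homogeneous, hence real analytic, manifold $M_1$ of dimension $7$ whose local QLs all have full support, such that $M_1\times\T$ has a local QL supported in a hypersurface.
\end{theorem}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}. The proof of Theorem \ref{thm3} uses the extension to flat bundles, given in the preprint \cite{FGW} of Fu, Gong and Wang, of the theorem of Dyatlov and Jin \cite{DJ}.

\subsection{Comments on the assumptions}
Assumption \ref{BC} allows $\#Z_\lambda$ to be unbounded. It can often be checked with the following classical observation on lattice points.

\begin{lemma}\label{conic}
Let $q$ be a nondegenerate quadratic form on $\R^2$. Let $v,v+w_1,v+w_2$ be distinct points at which $q$ takes the same nonzero value, with $w_i\in\Z^2$ and $|w_i|\leq R$. Then $|v|\leq C(q,R)$.
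\end{lemma}

Indeed, the three points are not collinear, so the equations $2q(v,w_i)=-q(w_i)$ determine $v$. For instance, $N\leq2$ for any product of two round spheres or circles, whatever their dimensions and radii. In particular, the dimension $3$ in Theorem \ref{thm2} is the lowest possible. The remaining conclusion of \cite[Theorem 2]{HPT}, invariance under the geodesic flow of each factor, already fails for $N=2$: consider $e^{ik(x_1+x_2)}(e^{ix_1}+e^{ix_2})$ on $\T^2$.

We do not know whether \ref{S} can be dropped from \ref{i}, nor whether Theorem \ref{thm2} holds with analytic metrics.

\subsection{Comments on related work}
Nonconcentration on products has also been studied by Burq and Zuily \cite{BZ}, near submanifolds $M_1\times\{x_2\}$, and by Huang, Sogge and Taylor \cite{HST}, in terms of $L^p$ norms. On flat tori, local QLs are absolutely continuous (see \cite{Jakobson}). Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AFM} extended this to integrable Hamiltonians with definite Hessian, and noted that it can fail for other Fourier multipliers. See also Wunsch \cite{Wunsch} for the role of nondegeneracy. Theorem \ref{thm2} relies on this kind of degeneracy. The difficulty is to produce it for exact eigenfunctions of a product metric, while controlling the whole spectrum.

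The use of Kahane's theory \cite{Kahane} in \ref{i} follows Jaffard \cite{Jaffard} and the treatment of the square in \cite{HPT}. Prescribing finitely many eigenvalues by transversality is in the spirit of Colin de Verdi\`ere \cite{CdV87}. The example of Theorem \ref{thm3} combines the intelligent spin states of \cite{AGST} with the inverse of a Cheeger deformation \cite{Cheeger}.

\section{Preliminary results on joint eigenfunctions}
An eigenfunction $u$ of $\triangle$, of eigenvalue $\lambda$, has an orthogonal decomposition
\begin{equation}\label{dec}
u=\sum_{z\in Z_\lambda}u_z,\qquad \triangle_1u_z=z_1^2u_z,\quad\triangle_2u_z=z_2^2u_z .
\end{equation}
The terms $u_z$ are handled by the Fubini argument of \cite[Proposition 2]{HPT}.

\begin{proposition}\label{joint}
\begin{enumerate}[label=(\alph*)]
\item\label{ja} Assume that all local QLs of the factors have full support, and let $\omega_\ell\subset M_\ell$ be open and nonempty. There is $c>0$ such that $\Vert v\Vert_{\omega_1\times\omega_2}\geq c\Vert v\Vert$ for every joint eigenfunction $v$ of $\triangle_1$ and $\triangle_2$.
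\item\label{jb} Assume that all local QLs of the factors are absolutely continuous. Then so is every weak limit $\bar\mu$ of measures $\sum_z|u_z|^2\rho$, with $u$ as in \eqref{dec} and $\Vert u\Vert=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal K_\ell$ consist of the local QLs of $M_\ell$ and of the measures $|\phi|^2\rho_\ell$, with $\phi$ a normalized eigenfunction of $\triangle_\ell$. Since eigenspaces have finite dimension, $\mathcal K_\ell$ is weakly compact.

In case \ref{ja}, every element of $\mathcal K_\ell$ has full support, by unique continuation. Hence $\inf_{\nu\in\mathcal K_\ell}\nu(\omega_\ell)>0$, and we apply this bound in each variable in turn.

In case \ref{jb}, for $f\geq0$ continuous on $M$, set
$$
f^*(x_1)=\max_{\nu\in\mathcal K_2}\nu(f(x_1,\cdot)),\qquad f^{**}=\max_{\nu\in\mathcal K_1}\nu(f^*).
$$
The function $f^*$ is continuous. A joint eigenfunction can be written $v=\sum_lb_l\otimes\phi_l$, where the $b_l$ are eigenfunctions of $\triangle_1$ and the $\phi_l$ are orthonormal in one eigenspace of $\triangle_2$. Thus
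$$
\int f|v|^2d\rho\leq\int f^*\sum_l|b_l|^2d\rho_1\leq f^{**}\Vert v\Vert^2,
$$
and $\bar\mu(f)\leq f^{**}$. Let $E\subset M$ be a compact null set, and let $f_n$ be continuous functions decreasing to its indicator. For almost every $x_1$, the slice of $E$ above $x_1$ is null, and then $f_n^*(x_1)\downarrow0$ by Dini's theorem on $\mathcal K_2$. Dini's theorem on $\mathcal K_1$ now gives $f_n^{**}\to0$. Hence $\bar\mu(E)=0$.
\end{proof}

\begin{remark}
The proof of \ref{jb} works for the general self-adjoint operators of \cite{HPT}. As $|u|^2\leq\#Z_\lambda\sum_z|u_z|^2$, it shows that \cite[Theorem 1(ii)]{HPT} holds as soon as $\#Z_\lambda$ is bounded, and without assuming that eigenfunctions are bounded.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec1}
We set $H=(H_1,H_2)=(\sqrt{\triangle_1},\sqrt{\triangle_2})$. Throughout the section, $u$ is as in \eqref{dec} and $\Vert u\Vert=1$.

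\subsection{Proof of \ref{i}}
Let $\omega$ be a product of two balls of radius $2T$, and $\omega'$ the product of the concentric balls of radius $T$. For $t\in\R^2$, we have
$$
W(t):=\cos(t_1H_1)\cos(t_2H_2)u=\sum_{\zeta\in\Xi}e^{it\cdot\zeta}w_\zeta,\qquad\Xi=\{(\pm z_1,\pm z_2)\mid z\in Z_\lambda\},
$$
where $w_\zeta$ is the corresponding $u_z$ divided by $1$, $2$ or $4$. By finite speed of propagation in each variable, $\Vert W(t)\Vert_{\omega'}\leq\Vert u\Vert_\omega$ for $|t|\leq T$.

Fix $R$ large. For $\lambda$ large, $\Xi$ is uniformly separated, by \ref{S} and because $0$ is isolated in the spectrum of $H_\ell$. Moreover, a disc of radius $R$ contains at most $4N(2R)$ of its points. By \ref{ZD}, we may apply Lemma \ref{kahane} of the appendix at each point of $\omega'$. Together with Proposition \ref{joint}\ref{ja}, this gives
$$
c\leq\sum_\zeta\Vert w_\zeta\Vert_{\omega'}^2\leq C\int_{|t|\leq T}\Vert W(t)\Vert^2_{\omega'}\,dt\leq C\pi T^2\Vert u\Vert_\omega^2,
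$$
with $c,C>0$ independent of $u$ and of $\lambda$ large. Every local QL therefore charges $\overline\omega$. Since $\omega$ is arbitrary, \ref{i} follows.

\subsection{Proof of \ref{ii}}
Let $f\in C^\infty(M)$, seen as a multiplication operator. The commutator $[H_\ell,f]$ is a smooth family of pseudodifferential operators of order $0$ on $M_\ell$, so it is bounded on $L^2(M)$. Take $\chi\in\mathcal S(\R^2)$ of integral $1$, with $\hat\chi$ supported in $[-\frac12,\frac12]^2$, and set
$$
f_R=\int\chi(t)\,e^{it\cdot H/R}fe^{-it\cdot H/R}\,dt .
$$
Then $\Vert f-f_R\Vert\leq C_f/R$. The joint spectrum of $f_Ru_z$ lies in $z+[-\frac R2,\frac R2]^2$, and no point belongs to more than $N_\lambda(R)$ of these squares. Hence $\Vert f_Ru\Vert^2\leq N_\lambda(R)\sum_z\Vert f_Ru_z\Vert^2$, so that
$$
\Vert fu\Vert\leq N_\lambda(R)^{1/2}\Big[\Big(\sum_z\Vert fu_z\Vert^2\Big)^{1/2}+\frac{2C_f}R\Big].
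$$
Consider a sequence along which $\lambda\to+\infty$, $|u|^2\rho\to\mu$ and $\sum_z|u_z|^2\rho\to\bar\mu$. Passing to the limit and then letting $R\to+\infty$, we get $\mu\leq(\sup N)\,\bar\mu$. Proposition \ref{joint}\ref{jb} concludes the proof.

\subsection{Proof of \ref{iii}}
We may assume that $\eps$ is small. We first work on one factor. Let $\Pi_j$, $j\in\N$, be the spectral projector of $\sqrt\triangle$ on $[j,j+1)$. For every ball $B_\eps$ of radius $\eps$,
\begin{equation}\label{sogge}
\Vert\Pi_jf\Vert_{B_\eps}\leq C\eps^{1/2}\Vert f\Vert .
\end{equation}
For $j\geq1/\eps$ this follows from \cite[(4.2)]{Sogge}. For $j<1/\eps$, and in dimension $n=1$, it follows from the bound $\Vert\Pi_jf\Vert_{L^\infty}\leq C(1+j)^{(n-1)/2}\Vert f\Vert$, see \cite[(1.6)]{Sogge}.

Let $\chi\in C_c^\infty(B_{2\eps};[0,1])$ be equal to $1$ on $B_\eps$, with $|\nabla^i\chi|\leq C_i\eps^{-i}$. We claim that
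\begin{equation}\label{offdiag}
\Vert\Pi_j\chi\Pi_{j'}\Vert\leq C\eps\,(1+\eps|j-j'|)^{-2}.
\end{equation}
By \eqref{sogge} and symmetry, we may assume that $j-j'\geq2/\eps$. Caccioppoli's inequality, with \eqref{sogge} applied to $\Pi_kf$ and to $\triangle\Pi_kf$, gives $\Vert\nabla\Pi_kf\Vert_{B_{2\eps}}\leq C\eps^{1/2}(k+1/\eps)\Vert f\Vert$. Set $X=\Pi_j\chi\Pi_{j'}$. Since
$$
[\triangle,[\triangle,\chi]]f=4\,\mathrm{div}(\nabla^2\chi\,\nabla f)+(\triangle^2\chi)f,
$$
we obtain $\Vert[\triangle,[\triangle,X]]\Vert\leq Cj^2/\eps$. On the other hand, every operator $X'=\Pi_jX'\Pi_{j'}$ satisfies
$$
\Vert[\triangle,X']\Vert\geq\big(j^2-(j'+1)^2\big)\Vert X'\Vert\geq\tfrac12j(j-j')\Vert X'\Vert .
$$
Applying this twice proves \eqref{offdiag}.

On the product, write $u=\sum_qu^q$ with $u^q=(\Pi_{q_1}\otimes\Pi_{q_2})u$, where $q\in\N^2$ ranges over the unit cells that meet $Z_\lambda$. By \eqref{offdiag},
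$$
\int_{B(y,\eps)}|u|^2d\rho\leq\langle(\chi_1\otimes\chi_2)u,u\rangle\leq C\eps^2\sum_{q,q'}(1+\eps|q-q'|)^{-2}\Vert u^q\Vert\,\Vert u^{q'}\Vert .
$$
The part of a circle contained in a disc of radius $2^i/\eps$ is covered by $C2^i$ squares of side $1/\eps$. Therefore
$$
\sum_{q'}(1+\eps|q-q'|)^{-2}\leq C\sum_{i\geq0}2^{-i}N_\lambda(1/\eps),
$$
and Schur's test gives the first inequality of \ref{iii}. The second follows because balls are open. Under \ref{ZD} it gives $\mu(B(y,\eps))=o(\eps)$, and under \ref{BC} it gives $\mu(B(y,\eps))=O(\eps^2)$, uniformly in $y$. The last assertions follow by covering.

\section{Proof of Theorem \ref{thm2}}\label{sec2}
We look for a surface having the eigenvalues $\Lambda-(m-s)^2$, with angular momenta $k+s$, for $s$ in a large finite set. After multiplication by $e^{i(m-s)x}$, the corresponding eigenfunctions all have the eigenvalue $\Lambda$ on the product. Their linear combinations can then concentrate in the difference of the two angles.

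\subsection{Surfaces of revolution}
A \emph{profile} is a smooth function $a:\R\to(0,1)$ equal to $e^{-2|r|}$ for $|r|$ large. The metric $a(r)(dr^2+d\theta^2)$ on $\R\times\T$ extends smoothly to $S^2$, and we call this surface $X_a$. All perturbations of profiles will be supported in a fixed compact interval. The variable of the second factor $\T$ is denoted by $x$.

The functions $\phi_{k,n}(r)e^{\pm ik\theta}$, $(k,n)\in\N^2$, form an eigenbasis of $X_a$, where $\phi_{k,n}$ is real and bounded, and
$$
-\phi_{k,n}''+k^2\phi_{k,n}=\lambda_{k,n}\,a\,\phi_{k,n},\qquad\int a\,\phi_{k,n}^2\,dr=1 .
$$
For fixed $k$, the eigenvalues $\lambda_{k,0}<\lambda_{k,1}<\cdots$ are simple. Hence $\lambda_i$ and $\phi_i$, for $i=(k,n)$, depend smoothly on $a$ for the uniform norm, and the derivative of $\lambda_i$ in the direction $w$ is $-\lambda_i\int w\phi_i^2$. We set $\mathcal I=\N^2\setminus\{(0,0)\}$.

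\begin{definition}
A profile $a$ is \emph{admissible} if it equals $\max a\geq\frac12$ on a compact interval $P$ with $0$ in its interior, if $a'>0$ on the left of $P$ and $a'<0$ on the right of $P$, and if $a$ is concave near $P$.
\end{definition}

The cylinder $P\times\T$ prevents concentration on an equator.

\begin{lemma}\label{capsule}
If $a$ is admissible and the $\lambda_i$, $i\in\mathcal I$, are pairwise distinct, then all local QLs of $X_a$ are absolutely continuous.
\end{lemma}

\begin{proof}
The density of a normalized eigenfunction is at most twice that of some $(2\pi)^{-1/2}\phi(r)e^{ik\theta}$, with $\phi=\phi_{k,n}$. It suffices to consider a local QL $\mu$ of these functions. It is invariant under rotation.

Along a geodesic, the zeros of $\dot r$ outside $\{r\in P\}$ are simple. So, if $E\subset\R\setminus P$ is a Borel null set, every geodesic spends zero time in $\{r\in E\}$ and at the poles. By invariance of microlocal QLs, $\mu$ is absolutely continuous outside $\{r\in P\}$. It remains to prove that $\int_J\phi^2\leq C|J|$, uniformly in $\phi$, when $J$ is an interval in $P$, or a short interval adjacent to $P$.

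Set $\lambda=\lambda_{k,n}$ and $\xi^2=\lambda\max a-k^2$. We have $\int\phi'^2=\int(\lambda a-k^2)\phi^2\leq\xi^2/\max a$, so we may take $\xi\geq0$. If $\xi\leq1$, then $\phi$ is bounded in $H^1_{\rm loc}$, and the bound follows. If $\xi\geq1$, then $\phi=B\cos(\xi r+\vartheta)$ on $P$, with $B$ bounded. This settles the case $J\subset P$.

The function $\mathcal E=\phi'^2+(\lambda a-k^2)\phi^2$ equals $B^2\xi^2$ on $P$, tends to $0$ at infinity, and satisfies $\mathcal E'=\lambda a'\phi^2$. It is thus monotone on each side of $P$. On a short interval $J$ adjacent to $P$, concavity gives $\max a-a\leq|J|\,|a'|$, whence
$$
\xi^2\phi^2\leq\mathcal E+\lambda(\max a-a)\phi^2\leq B^2\xi^2+|J|\,|\mathcal E'| .
$$
Integrating, we get $\int_J\phi^2\leq2B^2|J|$.
\end{proof}

The next lemma allows us to keep finitely many eigenvalues fixed.

\begin{lemma}\label{correct}
Let $a$ be a profile that is affine and nonconstant on an open interval $I$, and let $F\subset\mathcal I$ be finite. For $(\tilde a,(\tau_i)_{i\in F})$ close to $(a,(\lambda_i(a))_{i\in F})$, there is $w$ in a fixed finite-dimensional subspace of $C_c^\infty(I)$ such that $\lambda_i(\tilde a+w)=\tau_i$ for $i\in F$. It depends smoothly on $(\tilde a,\tau)$ and vanishes at the base point.
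\end{lemma}

\begin{proof}
By the implicit function theorem, it suffices to show that the $\phi_i^2$ are linearly independent on $I$. Say that $a=\alpha+\beta r$ on $I$, with $\beta>0$. Then $\phi_i|_I$ extends analytically to a nonzero solution of the Airy equation $f''=-\lambda_i\beta(r-r_i)f$, and the pairs $(\lambda_i,r_i)$ are distinct. As $r\to+\infty$, this extension satisfies
$$
r^{1/2}f^2=C_i(1+\cos\Theta_i)+o(1),\qquad\Theta_i=\tfrac43\sqrt{\lambda_i\beta}\,(r-r_i)^{3/2}+\vartheta_i,\qquad C_i>0 .
$$
For $i\neq j$, the difference $\Theta_i-\Theta_j$ behaves like a nonzero multiple of $r^{3/2}$ or of $r^{1/2}$. An integration by parts shows that the functions $1$ and $\cos\Theta_i$ are pairwise orthogonal for the mean value on $[R,2R]$, in the limit $R\to+\infty$. Independence follows.
\end{proof}

\subsection{The classical condition}
For an admissible profile $a$, set $A(y)=\int(a-y)_+^{1/2}dr$. This function is smooth on $(0,\max a)$.

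\begin{definition}
A level $c\in[\frac12,\max a)$ is \emph{tuned} if there are $E,\kappa_*>0$ such that, with $e(\kappa)=E-(1-\kappa)^2$, we have $\kappa_*^2=c\,e(\kappa_*)$ and the action
$$
\mathcal A(\kappa)=\int\big(e(\kappa)a-\kappa^2\big)_+^{1/2}dr=\sqrt{e(\kappa)}\,A\big(\kappa^2/e(\kappa)\big)
$$
is constant near $\kappa_*$.
\end{definition}

Let $c$ be tuned, and let $\bar a\in(c,1)$ be the mean of $a$ for the weight $(a-c)^{-1/2}$ on $\{a>c\}$. The equation $\mathcal A'(\kappa_*)=0$ reads $(1-\kappa_*)\bar a=\kappa_*$. Consequently,
\begin{equation}\label{ratio}
\frac{1-\kappa_*}{\sqrt{e(\kappa_*)}}=\frac{\sqrt c}{\bar a}\in\Big(\frac1{\sqrt2},\sqrt2\Big),\qquad\Big(\frac{\kappa^2}{e}\Big)'(\kappa_*)=\frac{2(1-\kappa_*)(\bar a-c)}{e(\kappa_*)}>0 .
\end{equation}
For $r\in\{a>c\}=(r_-,r_+)$, we define
\begin{equation}\label{sigma}
\sigma(r)=\partial_\kappa\int_{-\infty}^r(e(\kappa)a-\kappa^2)_+^{1/2}\,\Big|_{\kappa=\kappa_*}=\frac{\sqrt c}{\bar a}\int_{r_-}^r\frac{a-\bar a}{\sqrt{a-c}} .
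\end{equation}
Both $a-c$ and $\bar a-c$ are nonnegative and have integral $A(c)$ for the above weight. Hence
\begin{equation}\label{sigmasmall}
|\sigma|\leq\sqrt2\,A(c)\leq r_+-r_- .
\end{equation}

\begin{lemma}\label{classical}
Let $a$ be admissible and let $\delta_0>0$. There are admissible profiles $\tilde a$, arbitrarily $C^\infty$-close to $a$ and equal to $a$ outside an arbitrarily small neighborhood of $P$, that have an open interval of tuned levels $y$ with $\{\tilde a>y\}\subset(-\delta_0,\delta_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a criterion.} For $0<b<y$, set $G_b(y)=\sqrt y-\sqrt{(y-b)/(1+b)}$. Suppose that $A=CG_b$ on an open subinterval of $(\max(b,\frac12),\max a)$, for a constant $C$. We claim that all levels in this interval are tuned.

Take $E=1/(1+b)$. Then $v=G_b(y)/(1-E)$ solves $(1-E)v^2-2\sqrt y\,v+1+y=0$. Setting $\kappa=\sqrt y/v$, this equation says that $e(\kappa)=v^{-2}$. Therefore $\kappa^2/e(\kappa)=y$ and $\mathcal A(\kappa)=C(1-E)$. Finally, $\kappa=(1-E)/(1-\sqrt{E(1-b/y)})$ is strictly increasing in $y$. The claim follows.

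\smallskip
\emph{Step 2: a slightly tilted shelf.} Add to $a$ a small bump, nondecreasing on $\R_-$ and nonincreasing on $\R_+$. We choose it so that the new profile $a_*$ is admissible with a smaller plateau, except that $a_*$ is equal to a constant $c>\frac12$ on a shelf $[r_*-l,r_*+l]$ situated to the right of this plateau. We also require $\{a_*\geq c\}\subset(-\delta_0,\delta_0)$.

Let $q\in C_c^\infty$ be supported near the shelf and equal to $r_*-r$ in a neighborhood of it. For $\tau>0$ small, $a_\tau=a_*+\tau q$ is admissible. Denote its function $A$ by $A_\tau$. As $\tau\to0$, $A_\tau(c)$ tends to a limit $A_*>0$, and
\begin{equation}\label{scale}
\tau^{-1/2}\partial_s\big[A_\tau(c+\tau s)\big]\longrightarrow-\sqrt{l-s}\qquad\text{in }C^\infty([-l/2,l/2]).
\end{equation}
To see this, split the integral defining $A_\tau(c+\tau s)$ into three parts. The part $r\geq r_*-l$ equals $\frac23\sqrt\tau(l-s)^{3/2}$. The part $r\leq0$ is a fixed smooth function of $c+\tau s$. On $0\leq r<r_*-l$, the operator $\tau^{-1/2}\partial_s^i$, $i\geq1$, turns the integrand into a constant times $(\tau/(a_\tau-c-\tau s))^{i-1/2}$. This is bounded, since $a_\tau\geq c+\tau l$ there, and it tends to $0$ pointwise.

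\smallskip
\emph{Step 3: matching to first order.} Take $b=c-\tau s_1$ with $s_1>0$, and $C=A_\tau(c)/G_b(c)$. As $\tau\to0$,
$$
\tau^{-1/2}\partial_s\big[CG_b(c+\tau s)\big]\longrightarrow-\frac{A_*}{2\sqrt{c(1+c)(s+s_1)}}
$$
with all derivatives, locally uniformly for $s_1>0$ and $s>-s_1$. By \eqref{scale} and the intermediate value theorem, we can choose $s_1=s_1(\tau)$, with a positive limit, such that
$$
B(s)=\tau^{-1/2}(CG_b-A_\tau)(c+\tau s)
$$
satisfies $B(0)=B'(0)=0$. On a fixed neighborhood of $0$, $B$ is bounded in $C^\infty$ uniformly in $\tau$.

\smallskip
\emph{Step 4: Abel inversion.} Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and let $\chi_1\in C_c^\infty(-l,l)$ equal $1$ on $[-l/2,l/2]$. For $\delta$ small, set
$$
\tilde B(s)=\chi(s/\delta)B(s),\qquad d(s)=-\frac4\pi\chi_1(s)\int_0^\infty\tilde B'(s+t^2)\,dt .
$$
Using polar coordinates, we find that $\int_0^\infty d(s+t^2)\,dt=\tilde B(s)$ for $|s|\leq l/2$. The function $\tilde B''$ is supported in $[-\delta,\delta]$ and bounded independently of $\delta$ and $\tau$, so $|d'|=O(\sqrt\delta)$. We fix $\delta$, independently of $\tau$, such that $|d'|\leq\frac12$.

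Define $\tilde a=a_\tau$ outside the shelf, and
$$
\tilde a(r_*-s+d(s))=c+\tau s,\qquad|s|\leq l .
$$
Then $\tilde a$ is admissible. Since $d$ is bounded in $C^\infty$, we have $\tilde a-a_*=O(\tau)$ in $C^\infty$. Passing from $a_\tau$ to $\tilde a$ increases the length of the superlevel set of level $c+\tau s$ by $d(s)$. As $A(y)=\int_0^\infty|\{a>y+t^2\}|\,dt$ for any profile, the function $\tilde A$ associated with $\tilde a$ satisfies
$$
\tilde A(c+\tau s)=A_\tau(c+\tau s)+\sqrt\tau\,\tilde B(s)=CG_b(c+\tau s)
$$
for $s$ near $0$. Step 1 concludes the proof.
\end{proof}

\subsection{Exact coincidences}
Let $c$ be a tuned level of $a$. Let $\mathfrak m$ be the probability measure proportional to $a(a-c)^{-1/2}dr$ on $\{a>c\}$. Given a probability measure $\nu$ on $\T$, define a probability measure on $S^2\times\T$ by
\begin{equation}\label{model}
\mu[a,c,\nu](f)=\frac12\sum_\pm\iiint f\big(r,\,x+t\pm\sigma(r),\,x\big)\,d\mathfrak m(r)\,d\nu(t)\,\frac{dx}{2\pi}.
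\end{equation}
A trigonometric polynomial $p(t)=\sum_sp_se^{ist}$ is \emph{normalized} if $\sum_s|p_s|^2=1$. We then set $\nu_p=|p|^2dt/2\pi$.

\begin{proposition}\label{tuning}
Let $a$ be admissible, with a tuned level $c$. Let $I$ and $F$ be as in Lemma \ref{correct}, with $I\subset\{a<\frac14\}$. Let $U$ be a nonempty open interval with $\overline U\subset\{c<a<\max a\}$. Let $L\geq2$ and $\vartheta\in\R/\Z$.

For every large integer $K$, there are a profile $a_K$, integers $k=\kappa_*K+O(1)$ and $m=K-k$, and a real number $\Lambda=EK^2+O(1)$ of class $\vartheta$, with the following properties.
\begin{itemize}
\item The difference $a_K-a$ is supported in $U\cup I$ and tends to $0$ in $C^\infty$, and $\lambda_i(a_K)=\lambda_i(a)$ for $i\in F$.
\item For $0\leq s<L$, there is an index $i(s)=(k+s,n_s)$ with $\lambda_{i(s)}(a_K)=\Lambda-(m-s)^2$.
\item For suitable signs of the $\phi_{i(s)}$, the normalized eigenfunctions
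\begin{equation}\label{up}
u_p=\frac1{2\pi}\sum_{s=0}^{L-1}p_s\,\phi_{i(s)}(r)\,e^{i(k+s)\theta}e^{i(m-s)x}
\end{equation}
of $X_{a_K}\times\T$ satisfy $|u_p|^2\rho\to\mu[a,c,\nu_p]$ weakly, uniformly in the normalized polynomial $p$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $(a-c)^{-1/2-i}$ are linearly independent on $U$. Choose $b_0,\dots,b_{L-1}\in C_c^\infty(U)$ with $\int b_l(a-c)^{-1/2-i}=\delta_{il}$ for $0\leq i,l<L$. For $t\in\R^L$ small, let
$$
a^t=a+\sum_lt_lb_l+w(t),
$$
where $w(t)\in C_c^\infty(I)$ is given by Lemma \ref{correct} and restores the eigenvalues indexed by $F$. Let $\mathcal A_t$ be the action of $a^t$, with the same $E$. Near $\kappa_*$, it is not affected by $w(t)$. Define
$$
\Phi(t)=\Big(\partial_\kappa^i\big[\mathcal A_t(\kappa)-\mathcal A(\kappa_*)\big]_{\kappa=\kappa_*}\Big)_{0\leq i<L}.
$$
Since $c$ is tuned, $\Phi(0)=0$. Moreover,
$$
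\partial_{t_l}\mathcal A_t(\kappa)\big|_{t=0}=\tfrac12\sqrt{e(\kappa)}\int b_l\,\big(a-\kappa^2/e(\kappa)\big)^{-1/2}dr .
$$
By \eqref{ratio}, this function vanishes to order exactly $l$ at $\kappa_*$. Hence $d\Phi(0)$ is invertible.

Set $h=1/K$, and choose $k$ and $\Lambda$ as in the statement. Choose $n$ with $\pi h(n+\frac12)=\mathcal A(\kappa_*)+O(h)$. We apply the Bohr--Sommerfeld rule, Lemma \ref{BS} of the appendix, to
$$
Q(r;\eta)=\kappa^2-\big(E'-(1-\kappa)^2\big)a^t(r),\qquad\eta=(\kappa,E',t)\ \text{ near }(\kappa_*,E,0).
$$
Let $\eta_s=(h(k+s),h^2\Lambda,t)$. If the eigenvalue $\eps_n(\eta_s,h)$ of $-h^2\partial_r^2+Q$ vanishes, then $\Lambda-(m-s)^2$ is an eigenvalue of $X_{a^t}$ with angular momentum $k+s$. Since $\partial_\eps\mathcal S>0$, the condition $\eps_n(\eta_s,h)=0$ is equivalent to the vanishing of the continuous function
$$
f_s(t)=\mathcal S(0,\eta_s,h)-\mathcal S(\eps_n(\eta_s,h),\eta_s,h)=\mathcal S(0,\eta_s,h)-\pi h(n+\tfrac12)+O(h^L).
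$$
Consider the map $\Phi_h$ whose components are the rescaled differences
$$
h^{-i}\sum_{s=0}^i(-1)^{i-s}\binom isf_s(t),\qquad0\leq i<L .
$$
As $\mathcal S$ is smooth, $\Phi_h\to\Phi$ uniformly near $t=0$. By Brouwer degree theory, $\Phi_h$ has a zero $t_h\to0$. All the $f_s$ vanish at $t_h$. Thus $a_K=a^{t_h}$ has the first two properties.

Set $\Theta_h(r)=h^{-1}\int_{-\infty}^r(-Q(\cdot\,;\eta_0))_+^{1/2}-\frac\pi4$, with $t=t_h$. By \eqref{wkb} and \eqref{sigma},
$$
\phi_{i(s)}=2C(a-c)_+^{-1/4}\cos(\Theta_h+s\sigma)+o(1)\quad\text{in }L^2(\R),
$$
with $C$ independent of $s$ and $h$. It follows that
$$
u_p=\frac{C}{2\pi}\,e^{ik\theta+imx}(a-c)_+^{-1/4}\sum_\pm e^{\pm i\Theta_h}\,p(\theta-x\pm\sigma)+o(1).
$$
In $|u_p|^2$, the terms containing $e^{\pm2i\Theta_h}$ tend weakly to $0$, by nonstationary phase on compact subsets of $\{a>c\}$. The other terms give \eqref{model}.
\end{proof}

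\subsection{Construction of the metrics}
The increments of the sequence $\lfloor\log_2\psi(2^i)\rfloor$ are $0$ or $1$. Let $J$ be the set of those $i\in\N$ for which the increment from $i$ to $i+1$ is $1$. It is infinite. Let $S$ be the set of finite sums of distinct powers $2^i$ with $i\in J$, including $0$. Then $S_j=S\cap[0,2^j)$ satisfies
\begin{equation}\label{Sj}
\#S_j=2^{\#(J\cap[0,j))}\asymp\psi(2^j).
\end{equation}

We start from an admissible profile that is affine on an interval $I_*$ with $\overline{I_*}\subset\{a<\frac14\}$. We fix infinitely many disjoint open subintervals of $I_*$, and use a new one each time that Lemma \ref{correct} or Proposition \ref{tuning} is applied. We also fix an enumeration of $\mathcal I$, and a distance inducing the weak topology on probability measures on $S^2\times\T$.

For \ref{iv}, we first apply Lemma \ref{classical} once, and call the result $a^0$. We pick levels $c_j$ increasing strictly to a level $c_\infty$, all in its interval of tuned levels. We also pick open intervals $U_j$ with $\overline{U_j}\subset\{c_j<a^0<c_{j+1}\}$.

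We now modify the profile in successive steps. At each stage a finite set of indices is \emph{frozen}, and the corresponding eigenvalues are never changed afterwards. A class in $\R/\Z$ is \emph{new} if it is nonzero and contains no frozen eigenvalue. Step $j\geq1$ consists of three moves.
\begin{enumerate}
\item For \ref{v}, apply Lemma \ref{classical} with $\delta_0=1/j$, and restore the frozen eigenvalues by Lemma \ref{correct}. Choose one of the resulting tuned levels $c_j$, and an interval $U_j$ as in Proposition \ref{tuning}. For \ref{iv}, do nothing: the earlier steps have not changed $a^0$ near $\{a^0\geq c_j\}$, so $c_j$ is still tuned. In both cases, let $\mu_j[\nu]=\mu[a,c_j,\nu]$, where $a$ is the current profile.

\item Apply Proposition \ref{tuning} with $c_j$, $U_j$, $L=2^j$, a new class $\vartheta$, and $F$ the frozen set. We obtain $\Lambda_j$, $m_j$, indices $i_j(s)$ and functions $u_{j,p}$. By \eqref{ratio}, for $K$ large, we have $\Lambda_j\geq j$ and $m_j\geq2^j+j$, the $i_j(s)$ are not yet frozen, and the successive differences of $(\Lambda_j-(m_j-s)^2)^{1/2}$, $0\leq s<2^j$, lie in $[\frac12,2]$. For $K$ large we also have
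\begin{equation}\label{close}
\max_p\ \mathrm{dist}\big(|u_{j,p}|^2\rho,\ \mu_j[\nu_p]\big)<1/j,
\end{equation}
where $p$ ranges over normalized polynomials with spectrum in $S_j$. Freeze the indices $i_j(s)$ for $s\in S_j$. We call them the $j$th \emph{block}.

\item Take the first index that is not frozen. By Lemma \ref{correct}, move its eigenvalue into a new class, keeping the frozen eigenvalues fixed. Freeze this index.
\end{enumerate}

Each move can be made arbitrarily small. The functions $u_{j,p}$, defined by \eqref{up}, depend continuously on the profile. We can therefore require each move to preserve admissibility and all the earlier inequalities \eqref{close}, and the moves of Step $j$ to have $C^j$ norm at most $\eps_02^{-j}$, with $\eps_0$ small.

The profiles then converge in $C^\infty$ to a profile $a^\infty$, which defines $g$ in case \ref{iv} and $g'$ in case \ref{v}. On $X_{a^\infty}\times\T$, the function $u_{j,p}$ is an exact eigenfunction of eigenvalue $\Lambda_j$ whenever $p$ has spectrum in $S_j$, and \eqref{close} holds as a nonstrict inequality. Every index is eventually frozen. Hence two eigenvalues $\lambda_i(a^\infty)$, $i\in\N^2$, with distinct indices can differ by an integer only if they lie in the same block. In particular, the $\lambda_i(a^\infty)$ are pairwise distinct.

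\begin{lemma}
The product $X_{a^\infty}\times\T$ satisfies $N(R)\asymp\psi(R)$.
\end{lemma}

\begin{proof}
Suppose that three points of $Z_\lambda$ lie in a square of side $R$. They come from a single block, say the $j$th. They thus have the form $((\Lambda_j-q^2)^{1/2},q')$, with $q\in m_j-S_j$, $q'\in\N$ and $q'^2-q^2=\lambda-\Lambda_j$. The three pairs $(q,q')$ are within distance $3R$ of each other. If $\lambda\neq\Lambda_j$, Lemma \ref{conic} bounds them in terms of $R$. Since $q\geq j$, this bounds $j$, and then $\lambda$.

So, for $\lambda$ large, either $N_\lambda(R)\leq2$, or $\lambda=\Lambda_j$ for some $j$. The points of $Z_{\Lambda_j}$ are exactly those with $q'=q\in m_j-S_j$. Hence
$$
\#(S\cap[0,R/2])\leq N(R)\leq\max\Big(2,\ \sup_y\#(S\cap[y,y+R])\Big).
$$
A dyadic interval of length $2^i$ contains either $0$ or $\#S_i$ points of $S$. The lemma now follows from \eqref{Sj}.
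\end{proof}

\subsection{Proof of \ref{iv}}
All moves are supported in the compact set $\overline{I_*}\cup\{c_1\leq a^0\leq c_\infty\}$, on which $(a^0)'\neq0$. For $\eps_0$ small, $a^\infty$ is therefore admissible. By Lemma \ref{capsule}, all local QLs of $X_{a^\infty}$ are absolutely continuous.

Let $J'\subset J$ be an infinite set containing no two consecutive integers, and set
\begin{equation}\label{riesz}
p^j(t)=\prod_{l\in J',\ l<j}\frac{1+e^{i2^lt}}{\sqrt2},\qquad\text{so that}\qquad|p^j(t)|^2=\prod_{l\in J',\ l<j}(1+\cos2^lt).
\end{equation}
The polynomial $p^j$ is normalized and has spectrum in $S_j$. The measures $\nu_{p^j}$ converge to a Riesz product $\nu$. This measure is singular, because successive frequencies have ratio at least $4$ and the coefficients are not square summable \cite[Chapter V, \S7]{Zygmund}.

We have $\mu_j[\nu_{p^j}]=\mu[a^0,c_j,\nu_{p^j}]$. As $c_j\to c_\infty$, the measures $\mathfrak m$ converge in total variation and the functions $\sigma$ converge pointwise on $\{a^0>c_\infty\}$. By \eqref{close}, $\mu[a^0,c_\infty,\nu]$ is a local QL of the product. If $\nu$ is carried by the Borel null set $E_0\subset\T$, this QL is carried by the two sets $\{\theta-x\pm\sigma(r)\in E_0\}$. They are null by Fubini's theorem.

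\subsection{Proof of \ref{v}}
The profile $a^\infty$ is maximal at $r=0$, so $\gamma(x)=(0,x,x)$ is a periodic geodesic of the product. Define $p^j$ by \eqref{riesz} with $J'=J$, and let $\nu$ be a weak limit of a subsequence of $\nu_{p^j}$. At Step $j$, the measure $\mathfrak m$ is supported in $[-1/j,1/j]$, and $|\sigma|\leq2/j$ by \eqref{sigmasmall}. By \eqref{close}, the formula
$$
\mu(f)=\iint f(0,x+t,x)\,d\nu(t)\,\frac{dx}{2\pi}
$$
defines a local QL. Let $i\leq j$. For $|t|\leq\pi2^{-i}$,
$$
|p^i(t)|^2\geq\#S_i\prod_{l\geq2}\cos^2(\pi2^{-l})=\frac4{\pi^2}\,\#S_i .
$$
The product of the remaining factors of $|p^j|^2$ has period $2\pi2^{-i}$ and mean $1$. Therefore
$$
\nu([-\pi2^{-i},\pi2^{-i}])\geq4\pi^{-2}\,2^{-i}\,\#S_i .
$$
By \eqref{Sj}, $\mu(B(y,\eps))\geq c\,\eps^2\psi(1/\eps)$ for $y$ on $\gamma$. The reverse inequality is \ref{iii}.

If $\psi(R)=R$, then $J=\N$ and $|p^j|^2$ is a Fej\'er kernel. Hence $\nu=\delta_0$ and $\mu=\delta_\gamma$. A microlocal QL of the same sequence is invariant under the geodesic flow and projects to $\delta_\gamma$, so it is carried by the two oriented lifts of $\gamma$. Since the $u_{j,p}$ have only positive frequencies in $x$, just one lift is charged. Theorem \ref{thm2} is proved.

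\section{Proof of Theorem \ref{thm3}}\label{sec3}
\subsection{A flat bundle}
Let $\Sigma=\Gamma\backslash\Hh$ be a closed oriented hyperbolic surface. Since $\Gamma$ maps onto a free group of rank two, there is a morphism $\varrho:\Gamma\to\SU$ with dense image. Let
$$
Y=\Gamma\backslash(\Hh\times\SU),\qquad\gamma\cdot(z,g)=(\gamma z,\varrho(\gamma)g).
$$
The hyperbolic Laplacian $\triangle_\Hh$ and the right action of $\SU$ descend to $Y$.

We use the following special case of \cite[Theorem 1.4]{FGW}. \emph{Let $b\in C_c^\infty(T^*\Sigma)$ not vanish identically on $S^*\Sigma$. There are $C,h_0>0$ such that $\Vert v\Vert\leq C\Vert\Op_h(b)v\Vert$ whenever $0<h<h_0$ and $v$ is an eigensection, of eigenvalue $h^{-2}$, of the Laplacian of a flat bundle associated with a unitary representation of $\Gamma$ on a separable Hilbert space.}

\begin{lemma}\label{Y}
For every nonempty open $\omega\subset Y$, there is $c>0$ such that $\Vert v\Vert_\omega\geq c\Vert v\Vert$ for all $\beta\geq0$ and all $v\in C^\infty(Y)$ with $\triangle_\Hh v=\beta v$.
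\end{lemma}

\begin{proof}
Assume first that $\beta\leq\beta_0$. Choose a disc $B\subset\Hh$ and an open set $O\subset\SU$ such that $B\times O$ embeds in $\omega$. By density of $\varrho(\Gamma)$ and compactness of $Y$, the set $B'\times O$ projects onto $Y$ for some larger disc $B'$. Let $B''$ be a disc containing $\overline{B'}$. By elliptic compactness and unique continuation, for each $\eta>0$ there is $C_\eta$ such that
$$
\Vert f\Vert_{B'}^2\leq C_\eta\Vert f\Vert_B^2+\eta\Vert f\Vert_{B''}^2
$$
for all solutions of $\triangle_\Hh f=\beta f$ on $B''$ with $0\leq\beta\leq\beta_0$. We apply this to $v(\cdot,g)$, integrate over $g\in O$, and absorb the last term by taking $\eta$ small.

For large $\beta$ we use an ergodicity argument, as in the study of augmented semiclassical measures in \cite{FGW}. Suppose that $\Vert v_j\Vert=1$, $\Vert v_j\Vert_\omega\to0$ and $\beta_j=h_j^{-2}\to+\infty$. We quantize in the variable of $\Hh$ only, with $g$ as a parameter. The usual construction \cite[Chapter 5]{Zworski}, integrated over $g$, gives along a subsequence a semiclassical probability measure $\tilde\mu$ on
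$$
\hat Y=\Gamma\backslash(S^*\Hh\times\SU)=\Gamma\backslash(\mathrm{PSL}_2(\R)\times\SU).
$$
It is invariant under the geodesic flow of $\Hh$, and it vanishes on the preimage $\Omega$ of $\omega$. It thus vanishes on $\mathcal O(\Omega)$, the union of all orbits meeting $\Omega$.

This flow is ergodic for the Haar measure. Indeed, by Mautner's lemma, an invariant $L^2$ function is invariant under $\mathrm{PSL}_2(\R)$. It is then a $\varrho(\Gamma)$-invariant function on $\SU$, hence a constant. Consequently $\mathcal O(\Omega')$ is open and dense for every nonempty open $\Omega'\subset\hat Y$.

Choose such an $\Omega'$ and a neighborhood $V$ of the identity with $\Omega'V\subset\Omega$. Choose $g_1,\dots,g_q$ with $\bigcup_ig_iV=\SU$. The open set $\mathcal U=\bigcap_i\mathcal O(\Omega')g_i^{-1}$ is nonempty. As the flow commutes with $\SU$, we have $\mathcal U\cdot\SU\subset\mathcal O(\Omega)$. So the image of $\tilde\mu$ on $S^*\Sigma$ vanishes on a nonempty open set. This contradicts the estimate recalled above, applied to the representation of $\Gamma$ on $L^2(\SU)$.
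\end{proof}

\subsection{The first factor}
Let $J_1,J_2,J_3$ be the self-adjoint generators of the right action of $\SU$, with $[J_1,J_2]=iJ_3$ and cyclically, and let $\mathbf J^2=J_1^2+J_2^2+J_3^2$. On $M_1=Y\times\T_r\times\T_s$, with $D=-i\partial$, we set
$$
\triangle_1=\frac1\kappa\Big(\tau\triangle_\Hh+\mathbf J^2+\big(\tfrac54J_1-D_r\big)^2+\tfrac9{16}J_2^2-\tfrac{15}{16}J_3D_s+\alpha D_s^2-\kappa D_r^2\Big),
$$
where $\tau,\alpha\in(1,2)$ and $\kappa\in(0,\frac14)$. The quadratic form in $(J_1,J_2,J_3,D_r,D_s)$ is positive definite, because $\xi^2+(\frac54\xi-\zeta)^2\geq\frac{16}{41}\zeta^2$. As $\SU\times\T^2$ is unimodular, $\triangle_1$ is the Laplace--Beltrami operator of a metric on $M_1$. This metric is locally the product of a rescaled hyperbolic metric and a left-invariant metric on $\SU\times\T^2$, so it is locally homogeneous.

The operators $\triangle_\Hh$, $D_r$, $D_s$ and $\triangle_1$ commute. They have a joint eigenbasis that does not depend on $(\tau,\alpha,\kappa)$. We choose these parameters outside a countable union of affine planes, so that every eigenfunction of $\triangle_1$ is also an eigenfunction of $\triangle_\Hh$, of $D_r^2$ and of $D_s^2$.

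Let $\omega\subset Y$ be open and nonempty, and let $I,I'$ be arcs. Eigenfunctions of the circle satisfy a uniform lower bound on each arc. Applying this in $r$ and in $s$, and Lemma \ref{Y} in the variable of $Y$, we get $\Vert\phi\Vert_{\omega\times I\times I'}\geq c\Vert\phi\Vert$ for all eigenfunctions $\phi$ of $\triangle_1$. Hence all local QLs of $M_1$ have full support.

\subsection{Concentration on the product}
Set $A=\frac54J_1+\frac34iJ_2=J_++\frac14J_-$, where $J_\pm=J_1\pm iJ_2$. For $m\in\Z$,
$$
(A-m)^*(A-m)=\big(\tfrac54J_1-m\big)^2+\tfrac9{16}J_2^2-\tfrac{15}{16}J_3 .
$$
Therefore, for $v\in C^\infty(Y)$, we have on $M_1\times\T_x$
\begin{equation}\label{flat}
\kappa(\triangle_1+D_x^2)\big(v\,e^{is+im(r-x)}\big)=\Big[\big(\tau\triangle_\Hh+\mathbf J^2+\alpha+(A-m)^*(A-m)\big)v\Big]e^{is+im(r-x)} .
\end{equation}

Let $n\in\N$. The spin $n$ isotypic component of $L^2(Y)$ is nonzero, and it is invariant under the elliptic operator $\triangle_\Hh+\mathbf J^2$. It thus contains an irreducible subspace $V_n$ on which $\triangle_\Hh$ is a scalar $\beta_n$. We identify $V_n$ with the homogeneous polynomials of degree $2n$ in $(w_1,w_2)$, with the norm of $L^2(S^3)$, so that $J_+=w_1\partial_{w_2}$ and $J_-=w_2\partial_{w_1}$.

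The linear forms $\ell_\pm=2w_1\pm w_2$ satisfy $A\ell_\pm=\pm\frac12\ell_\pm$. Hence $v_m=\ell_+^{n+m}\ell_-^{n-m}$ satisfies $Av_m=mv_m$ for $0\leq m\leq n$. By \eqref{flat}, for $L\leq n$, the function
$$
u=\sum_{m=0}^{L-1}v_m\,e^{is+im(r-x)}
$$
is an eigenfunction of the product, of eigenvalue $(\tau\beta_n+n(n+1)+\alpha)/\kappa$.

On $S^3$, the function $|\ell_+\ell_-|=|4w_1^2-w_2^2|$ is maximal exactly on $\{w_2=0\}$, where $\ell_+=\ell_-\neq0$. Since
$$
v_m-v_0=(\ell_+\ell_-)^{n-m}\,\ell_+^m(\ell_+^m-\ell_-^m),
$$
we get $\Vert v_m-v_0\Vert=o(\Vert v_0\Vert)$ as $n\to+\infty$, for fixed $m$. The law of $r-x$ under $|u|^2\rho/\Vert u\Vert^2$ therefore tends to the Fej\'er measure $\frac1{2\pi L}|\sum_{m<L}e^{imt}|^2dt$. Letting $L\to+\infty$ slowly with $n$, we obtain a local QL supported in $\{r=x\}$. Theorem \ref{thm3} is proved.

\appendix
\section{Appendix}
The two results below are classical. We give proofs because we need them with uniform constants.

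\subsection{An inequality of Ingham and Kahane}
\begin{lemma}[see \cite{Kahane}]\label{kahane}
There is an absolute constant $C_1$ with the following property. Let $\Xi\subset\R^2$ be finite and $\delta$-separated, with at most $q$ points in each closed disc of radius $R$. If $T\geq C_1q/R$, then
$$
\sum_{z\in\Xi}|w_z|^2\leq C(\delta,R,T)\int_{|t|\leq T}\Big|\sum_{z\in\Xi}w_ze^{it\cdot z}\Big|^2dt
$$
for all complex numbers $w_z$.
\end{lemma}

\begin{proof}
Say that a function has type $\tau$ if its Fourier transform is supported in $\{|t|\leq\tau\}$. Fix $\Psi\in\mathcal S(\R^2)$ of type $1$ with $\Psi(0)=1$. For a large absolute constant $C_0$, the matrix $(\Psi(C_0(z-z')/R))$ indexed by any $R/2$-separated set is within $\frac12$ of the identity on $\ell^\infty$. Hence data bounded by $1$ on such a set are interpolated by a uniformly bounded function of type $C_0/R$.

By greedy coloring, split $\Xi$ into $q$ classes, in each of which distances exceed $R$. Fix $z\in\Xi$ and a class. The class has at most one point $z'$ with $|z-z'|\leq R/2$. Remove this point, add $z$, and interpolate the indicator of $z$. If $z'$ exists and $z'\neq z$, multiply the result by
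$$
\zeta\longmapsto\sin\Big(\frac{(\zeta-z')\cdot(z-z')}{R|z-z'|}\Big)\Big/\sin\frac{|z-z'|}R .
$$
Take the product over all classes and multiply it by $\Psi(T(\zeta-z)/2)$. With $C_1=2(C_0+1)$, we obtain a function $F_z$ of type $T$ such that $F_z(z')=\delta_{zz'}$ on $\Xi$ and $|F_z(\zeta)|\leq C(1+|\zeta-z|)^{-3}$.

Write $F_z(\zeta)=\int_{|t|\leq T}f_z(t)e^{it\cdot\zeta}dt$. Then $w_z=\int f_zW$, where $W$ is the exponential sum. Moreover $|\langle f_z,f_{z'}\rangle|\leq C(1+|z-z'|)^{-3}$. Schur's test bounds this Gram matrix on $\ell^2(\Xi)$, which gives the inequality.
\end{proof}

\subsection{The Bohr--Sommerfeld rule with parameters}
Let $Q(r;\eta)$ be real, bounded and smooth, and continuous in $\eta\in\R^d$ for the uniform norm. Assume that $Q(\cdot\,;\eta_*)$ has exactly two zeros, both simple, and a positive lower limit at $\pm\infty$. Negative powers of a positive part are understood to vanish where this positive part does.

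\begin{lemma}[see \cite{CdV05,Olver,Yafaev}]\label{BS}
Let $L\geq2$. There is a smooth function $\mathcal S(\eps,\eta,h)$, defined near $(0,\eta_*,0)$, with $\mathcal S(\eps,\eta,0)=\int(\eps-Q)_+^{1/2}dr$, such that the following holds. For $h$ small, $\eta$ near $\eta_*$, and $n\in\N$ with $\pi h(n+\frac12)$ near $\mathcal S(0,\eta_*,0)$, the operator $-h^2\partial_r^2+Q$ has a simple eigenvalue $\eps_n(\eta,h)$, continuous in $\eta$, such that
$$
\mathcal S(\eps_n,\eta,h)=\pi h(n+\tfrac12)+O(h^L).
$$
Up to $o(1)$ in $L^2(\R)$, its normalized eigenfunction is a multiple of
\begin{equation}\label{wkb}
(\eps_n-Q)_+^{-1/4}\cos\Big(\frac1h\int_{-\infty}^r(\eps_n-Q)_+^{1/2}-\frac\pi4\Big).
\end{equation}
The remainders are uniform in $\eta$ and $n$.
\end{lemma}

\begin{proof}
If $h^2f''=(y^2-\mathcal R)f$, then $\phi=y'^{-1/2}f(y(r))$ solves $h^2\phi''=\tilde Q\phi$, where
$$
\tilde Q=y'^2(y^2-\mathcal R)-\tfrac{h^2}2\{y,r\}
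$$
and $\{y,r\}$ is the Schwarzian derivative. We look for $y=\sum_{j<L}h^{2j}y_j$ and $\mathcal R=\sum_{j<L}h^{2j}\mathcal R_j$ such that $\tilde Q=Q-\eps+O(h^L)$ near the well.

At order $0$, we take $\frac\pi2\mathcal R_0=\int(\eps-Q)_+^{1/2}$, and define $y_0$ in the well by
$$
\int_{-\infty}^{y_0}(\mathcal R_0-t^2)_+^{1/2}dt=\int_{-\infty}^r(\eps-Q)_+^{1/2}.
$$
The power $2/3$ of an action measured from a simple turning point extends to a smooth local coordinate. So $y_0$ extends to a diffeomorphism on a neighborhood of the well, smooth in $(r,\eps,\eta)$, with $y_0'^2(y_0^2-\mathcal R_0)=Q-\eps$.

In the variable $t=y_0$, the next equations read $2(t^2-\mathcal R_0)\dot y_j+2ty_j=\mathcal R_j+F_j$, where $F_j$ is smooth and already known. We choose $\mathcal R_j$ so that $(\mathcal R_j+F_j)(\mathcal R_0-t^2)_+^{-1/2}$ has integral zero. Then
$$
y_j=-\frac1{2\sqrt{\mathcal R_0-t^2}}\int_{-\sqrt{\mathcal R_0}}^t\frac{\mathcal R_j+F_j(t')}{\sqrt{\mathcal R_0-t'^2}}\,dt'
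$$
extends across both turning points to a solution that is smooth in all variables.

Set $\mathcal S=\frac\pi2\mathcal R$, and solve $\mathcal R=(2n+1)h$ for $\eps$. We may then take for $f$ the $n$th Hermite function of $y/\sqrt h$. Cutting off $\phi$ outside the well gives a quasimode with error $O(h^L)$, and so an eigenvalue $\eps_n=\eps+O(h^L)$.

The eigenvalues near $0$ are simple, and at least $ch$ apart. Otherwise, along a sequence $h\to0$, two orthonormal eigenfunctions would have eigenvalues at distance $o(h)$. On an interval inside the well, both are, up to $o(1)$, combinations of the same two WKB waves, one moving to the right and one to the left. Some normalized linear combination of the two eigenfunctions has no right-moving wave. It is an $o(h)$ quasimode, so its semiclassical measure is the invariant probability measure of the closed orbit. This is a contradiction.

This gap shows that $\eps_n$ is uniquely determined and continuous in $\eta$, and that its eigenfunction is $O(h^{L-1})$-close to the normalized quasimode. The asymptotics of Hermite functions then give \eqref{wkb}.
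\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFM} N. Anantharaman, C. Fermanian-Kammerer, F. Maci\`a, \emph{Semiclassical completely integrable systems: long-time dynamics and observability via two-microlocal Wigner measures}, Amer. J. Math. 137 (2015).
\bibitem{AGST} C. Aragone, G. Guerri, S. Salam\'o, J. L. Tani, \emph{Intelligent spin states}, J. Phys. A 7 (1974).
\bibitem{BZ} N. Burq, C. Zuily, \emph{Laplace eigenfunctions and damped wave equation II: product manifolds}, arXiv:1503.05513.
\bibitem{Cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).
\bibitem{CdV87} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).
\bibitem{CdV05} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e 6 (2005).
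\bibitem{DJ} S. Dyatlov, L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. 220 (2018).
\bibitem{FGW} X. Fu, Y. Gong, Y. Wang, \emph{Observability and semiclassical control for Schr\"odinger equations on non-compact hyperbolic surfaces}, arXiv:2602.14316.
\bibitem{HST} X. Huang, C. D. Sogge, M. E. Taylor, \emph{Product manifolds with improved spectral cluster and Weyl remainder estimates}, arXiv:2205.04489.
\bibitem{HPT} E. Humbert, Y. Privat, E. Tr\'elat, \emph{Quantum Limits on product manifolds}, arXiv:2202.04379.
\bibitem{Jaffard} S. Jaffard, \emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. 47 (1990).
\bibitem{Jakobson} D. Jakobson, \emph{Quantum limits on flat tori}, Ann. of Math. 145 (1997).
\bibitem{Kahane} J.-P. Kahane, \emph{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. 79 (1962).
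\bibitem{Olver} F. W. J. Olver, \emph{Second-order linear differential equations with two turning points}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{Sogge} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math. 289 (2016); arXiv:1503.07238.
\bibitem{Wunsch} J. Wunsch, \emph{Non-concentration of quasimodes for integrable systems}, Comm. Partial Differential Equations 37 (2012).
\bibitem{Yafaev} D. R. Yafaev, \emph{The semiclassical limit of eigenfunctions of the Schr\"odinger equation and the Bohr--Sommerfeld quantization condition, revisited}, arXiv:1009.1378.
\bibitem{Zworski} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.
\end{thebibliography}

\end{document}
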